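\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}

\title{Quantifying mixed-state entanglement through the purities of quantum many-body twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interference of two copies of a many-body state reveals the purity of the system and of its parts. A part that is less pure than the whole proves that entanglement is present. For a large mixed system, however, it has been unclear how much entanglement this observation guarantees. Here, we derive lower bounds on three entanglement measures that involve only the two purities and hold in any dimension. The logarithmic negativity is at least $S_2(A)-\frac32S_2(AB)$, where $S_2$ is the second-order R\'enyi entropy. The entanglement of formation is at least $e^{-S_2(AB)/2}[S_2(A)-S_2(AB)]$ once the entropy difference reaches three bits, and to leading order the same amount can be distilled. A single family of states saturates a refined form of the first bound, the second bound, and the leading order of the third. The negativity bound extends to all R\'enyi orders above one and to copies that are not identical. Two-copy interference can therefore certify volume-law entanglement in the presence of extensive noise.
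\end{abstract}
\maketitle

In a classical system, the whole is at least as uncertain as any of its parts. Entanglement allows a quantum system to break this rule \cite{HorodeckiRMP,Horodecki1996}. When the whole is in a pure state, the entropy of a part measures the entanglement across its boundary. States made in the laboratory are mixed, however, and their entropy usually grows with the number of particles. The entropy of a part then contains both entanglement and noise, and the two must be separated before any statement about the amount of entanglement can be made.

The second-order R\'enyi entropy can be observed by interfering two copies of a state \cite{Ekert2002,Alves2004,Daley2012}. Islam \textit{et al.}\ \cite{Islam2015} carried out this measurement for itinerant bosons. They demonstrated entanglement in a superfluid by finding subsystems with more entropy than the full system, whose purity was about $0.6$. Such comparisons are now standard in quantum simulators \cite{Kaufman2016,Brydges2019}. An excess of subsystem entropy is known to imply that the state is distillable \cite{Horodecki1999,Vollbrecht2002}, and it bounds the Schmidt number \cite{Li2026}. Neither fact fixes an amount of entanglement, since a state with a large Schmidt number can be arbitrarily close to a separable one.

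Quantitative bounds have followed three routes. The difference of the two purities bounds the concurrence \cite{Mintert2007} and the entanglement of formation \cite{LiFei2010,Zhang2011}, but at a fixed global purity below one these bounds cannot grow indefinitely with system size. Purities also bound the coherent information \cite{Smith2017,Zhang2024,Payn2026}. That bound is useful for small or nearly pure systems, but it depends on the dimension, and for two equal halves it gives nothing once the purity falls to $1/4$. Finally, the negativity can be bounded using moments of the partial transpose of order three \cite{Jiang2026}, four \cite{Tarabunga2025}, or higher \cite{Chakrabarty2026}. Their direct measurement needs as many copies as the order of the moment.

In this work, we determine how much entanglement the two-copy data themselves guarantee. We obtain dimension-independent bounds on the negativity, the entanglement of formation, and the distillable entanglement, together with states that show their optimality. The bounds require no measurement beyond that of Ref.~\cite{Islam2015} and no knowledge of a target state.

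\section*{Entanglement in mixed states}

Consider a state $\rho$ of two subsystems $A$ and $B$ of arbitrary finite dimension. This includes lattice bosons with bounded total particle number. The R\'enyi entropies are $S_n(A)=(1-n)^{-1}\log\Tr\rho_A^n$, with natural logarithms throughout. After two copies meet on a beam splitter, the average atom number parities in one output give the purities $\mu=\Tr\rho^2$ and $\mu_A=\Tr\rho_A^2$ \cite{Islam2015}. We write
\begin{equation}
\Delta_n=S_n(A)-S_n(AB),\qquad r=\frac{\mu}{\mu_A}=e^{\Delta_2}.
\end{equation}
The entanglement criterion used in Ref.~\cite{Islam2015} is $r>1$. The roles of $A$ and $B$ may be exchanged in everything that follows.

We use three standard measures. The negativity $\Neg$ is the summed magnitude of the negative eigenvalues of the partial transpose $\rho^\Gamma$, and the logarithmic negativity is $E_N=\log\|\rho^\Gamma\|_1=\log(1+2\Neg)$ \cite{Vidal2002}. The entanglement of formation $E_F$ is the smallest average von Neumann entanglement entropy of any decomposition of $\rho$ into pure states. The distillable entanglement $E_D\le E_F$ is the asymptotic yield of Bell pairs per copy under local operations and classical communication (LOCC), with each pair counting as $\log2$ \cite{Bennett1996}.

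A simple example shows how much one can hope to prove. Suppose that a preparation produces a maximally entangled state $\Phi_D$ of two $D$-level systems with probability $q$. Otherwise it leaves each side completely mixed over $K$ other levels,
\begin{equation}
\rho=q\,\Phi_D\oplus(1-q)\frac{I_K\otimes I_K}{K^2}.
\label{family}
\end{equation}
For large $K$ the noise drops out of the purities, so that $\sqrt\mu\to q$ and $r\to D$. This state has $2\Neg=q(D-1)$ and $E_F\le q\log D$. In particular, $\Delta_2$ itself can overestimate the entanglement by an arbitrarily large factor. We will show that Eq.~(\ref{family}) is the worst case.

\section*{Negativity from quantum purity}

Our first result is that every bipartite state satisfies
\begin{equation}
2\Neg\ \ge\ \sqrt{\Tr\rho^2}\left(\frac{\Tr\rho^2}{\Tr\rho_A^2}-1\right).
\label{neg}
\end{equation}
The right-hand side is positive exactly when $r>1$. Every detection of entanglement by the purity criterion thus comes with a certified negativity.

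For any $0<\mu\le1$ and any integer $r\ge2$, Eq.~(\ref{neg}) gives the exact infimum of the negativity over all states with these purities. For noninteger $r>1$, the infimum of $2\Neg$ lies between $\sqrt\mu\,(r-1)$ and $\sqrt\mu\,(\lceil r\rceil-1)$. No bound that uses only $\mu$ and $\mu_A$ can therefore improve the certified $E_N$ by more than $\log(1+1/r)$.

The proof constructs a local filter on $A$ that isolates the entangled part of an arbitrary state, just as one would discard the $K$ noisy levels in Eq.~(\ref{family}). The filter succeeds with probability at least $\sqrt\mu$ and reveals correlations at least as strong as those of $r$ maximally entangled levels (Supplementary material). The construction works for every real order $n>1$ and gives
\begin{equation}
2\Neg\ \ge\ (\Tr\rho^n)^{1/n}\left(e^{\Delta_n}-1\right).
\label{negn}
\end{equation}
The states (\ref{family}) saturate this bound for each $n$ as $K\to\infty$. Since $(\Tr\rho^n)^{1/n}\le1$, it follows that $E_N\ge S_n(A)-(2-\frac1n)S_n(AB)$. For two copies,
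\begin{equation}
E_N\ \ge\ S_2(A)-\tfrac32\,S_2(AB).
\label{logneg}
\end{equation}

Equation~(\ref{logneg}) specifies how noise must be subtracted from a measured entanglement entropy. Take half of a chain of $L$ sites, with $S_2(A)=sL/2$ and an extensive global entropy $S_2(AB)=s_0L$. Then
\begin{equation}
E_N\ge(s-3s_0)L/2,
\end{equation}
so a volume law is certified whenever $s>3s_0$. For orientation, Ref.~\cite{Islam2015} reported a global entropy of about $0.5$ on four sites. The threshold is sharp. In the range $2s_0<s<3s_0$, the difference $\Delta_2$ is extensive, and yet the states (\ref{family}) have exponentially small negativity.

The closest earlier result is the four-copy bound of Tarabunga and Haug \cite{Tarabunga2025}, $E_N\ge\frac12\log(\mu^3/p_4)$ with $p_4=\Tr(\rho^\Gamma)^4$. We show that $p_4\le\mu_A^2$ (Supplementary material). With unlimited statistics their bound is therefore at least as large as Eq.~(\ref{logneg}), although it is smaller than Eq.~(\ref{neg}) on the states (\ref{family}) with $q<1$ and large $K$. The same inequality shows that the four-copy signal is much weaker. To certify $E_N\ge E$, one must resolve $p_4$ at the level $\mu^3e^{-2E}$, which takes of order $e^{4E}/\mu^6$ runs when outcomes $\pm1$ are averaged. Whenever Eq.~(\ref{logneg}) exceeds $E$ by a fixed margin, it suffices to resolve $\mu_A$ at the level $\mu^{3/2}e^{-E}$. This takes of order $e^{2E}/\mu^3$ runs, a quadratic saving, with half as many copies in each run.

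\section*{Formation and distillation of entanglement}

For a pure state, $S_2(A)$ is a lower bound on the von Neumann entanglement entropy. We find that the corresponding statement for mixed states is
\begin{equation}
E_F\ \ge\ \sqrt{\Tr\rho^2}\;\big[S_2(A)-S_2(AB)\big],
\label{eof}
\end{equation}
valid for every state with $r\ge8$. For all $\mu$ and all integers $r\ge8$, this is the exact infimum of $E_F$ at the given purities. For smaller $r$ the proof gives $E_F\ge\sqrt\mu\,(1+\log8-8/r)$. At $\mu=0.6$, Eq.~(\ref{eof}) certifies $77\%$ of the measured entropy difference, however large the system. At the same purity, no bound based on the difference $\mu-\mu_A$ can exceed $\log3$.

The entanglement can also be extracted. For every state and every integer $m\ge2$, there is an LOCC protocol on a \emph{single} copy whose success probability $g$ and fidelity $f$ with $\Phi_m$ upon success obey
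\begin{equation}
g\ge\sqrt{\mu},\qquad f\ge\frac{r}{r+m}.
\label{oneshot}
\end{equation}
In this protocol, $B$ compresses its system to $m$ levels by a random measurement and communicates the outcome. Then $A$ applies the filter and announces whether it succeeded. The filter depends on the state, and we make no claim that it can be implemented efficiently.

Choosing $m=\lfloor\epsilon r\rfloor$ gives an infidelity of at most $\epsilon$. Thus $\Delta_2$, up to the offset $\log(1/\epsilon)$ and rounding, is an amount of nearly pure entanglement that one copy delivers with probability at least $e^{-S_2(AB)/2}$. For the states (\ref{family}), every protocol obeys $m\le D/f$ and $g(f-1/m)\le q$. At high fidelity and large $m$, both the amount and the probability are therefore optimal to leading order.

The quantity $\Delta_2$ is known as the R\'enyi-2 coherent information. It has previously been related to the fidelity of postselected decoding in scrambling protocols \cite{Yoshida2017,Yoshida2019} and in error-correcting codes \cite{Vijay2026}. Equation~(\ref{oneshot}) applies to arbitrary states, reaches high fidelity without requiring $\Delta_2$ to be near its maximum, and has a success probability controlled by the global purity alone.

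Following the protocol by hashing \cite{Bennett1996,Devetak2005} gives, for $\Delta_2\ge1$,
\begin{equation}
E_D\ \ge\ \sqrt\mu\,\big(\Delta_2-\log\Delta_2-3\big).
\label{ed}
\end{equation}
The infimum of $E_D$ at given purities is thus $\sqrt\mu\,\Delta_2[1+o(1)]$ as $\Delta_2\to\infty$, uniformly in $\mu$.

\section*{Imperfect twins}

Two-copy methods are usually analyzed under the assumption that the copies are identical, an assumption that can matter for their conclusions \cite{vanEnk2006}. If the copies are independent but in different states $\rho_1$ and $\rho_2$, the parities measure the overlaps $O=\Tr\rho_1\rho_2$ and $O_A=\Tr\rho_{1,A}\rho_{2,A}$ \cite{Islam2015}. Their ratio bounds the Schmidt number of both states \cite{Li2026}. We find that, for $O>0$, they also bound the negativities,
\begin{align}
\tfrac12\big[E_N(\rho_1)+E_N(\rho_2)\big]&\ge\log\frac{O^{3/2}}{O_A},\label{mean}\\
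\min_{j=1,2}E_N(\rho_j)&\ge\log\frac{O^{2}}{O_A}.\label{each}
\end{align}
Hence Eq.~(\ref{logneg}), evaluated on the apparent entropies, remains true for the average of the two copies. It holds for each copy separately if $3/2$ is replaced by $2$. Neither coefficient can be lowered.

The bounds for identical copies also tolerate simple readout errors. Suppose that the parity of each site is flipped with probability below $1/2$, independently of the state and of the other sites. The measured purities become $v_Av_B\mu$ and $v_A\mu_A$, where $v_A,v_B\le1$ are the products of the site contrasts. Both $\mu$ and $r$ are then underestimated, so Eqs.~(\ref{neg}), (\ref{logneg}) and (\ref{eof})--(\ref{ed}) remain valid without calibration. This argument does not cover errors that depend on occupation, or a postselection that correlates the copies.

As an analytic illustration, take four noninteracting condensed atoms on four sites, cut in the middle. The Schmidt weights are $(1,4,6,4,1)/16$, so $\mu_A=35/128$ and $E_N\approx1.50$. With a contrast of $0.90$ per site, the value found in Ref.~\cite{Islam2015}, the flip model gives apparent purities $0.656$ and $0.221$. Equation~(\ref{neg}) then certifies $E_N\ge0.95$, more than any state of two qubits contains.

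Finite statistics are handled in the same way. After $R$ independent runs, Hoeffding's inequality shows that the sample means obey $\mu\ge\hat\mu-\eta$ and $\mu_A\le\hat\mu_A+\eta$ with probability at least $1-\delta$, where $\eta=\sqrt{2\log(2/\delta)/R}$. For $\hat\mu>\eta$, these values can be inserted directly into the bounds.

\section*{Summary and outlook}

We have shown that the purities measured by two-copy interference quantify the entanglement of mixed states. They give lower bounds on the negativity and the entanglement of formation that are exact in the worst case at integer purity ratios, and a bound on the distillable entanglement that is exact to leading order. The bounds apply equally to purities obtained from randomized measurements or from replica calculations.

The three measures respond differently to noise. An extensive global entropy lowers the certified logarithmic negativity by an additive amount, whereas it suppresses the certified $E_F$ and $E_D$ by the factor $\sqrt\mu$. The states (\ref{family}) show that this factor can only be removed with further information, such as the dimension or the locality of the noise.

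Two questions remain open. We do not know whether Eq.~(\ref{eof}) holds for $1<r<8$, or whether the term $\log\Delta_2$ in Eq.~(\ref{ed}) is necessary.

\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\section*{Supplementary Material}

We write $\|X\|_a=(\Tr|X|^a)^{1/a}$ and $X_A=\Tr_BX$. An operator on $A$ is understood to act as the identity on $B$.

\section{Construction of the local filter}

We call an operator $\tau\ge0$ on $AB$ a \emph{filter} if $\tau_A\le I$, and define
\begin{equation}
g=\Tr\tau_A\rho_A,\qquad Q=\Tr\tau\rho .
\end{equation}
Section~\ref{sec:distill} shows that $\tau$ describes an operation on $A$ with success probability $g$. This correspondence underlies the operational meaning of the conditional min-entropy \cite{Konig2009}. The choice $\tau=\rho_A^{-1/2}\rho\rho_A^{-1/2}$ is the recovery map of Ref.~\cite{Barnum2002}. The choice $\tau=\rho/\|\rho_A\|_\infty$, in the spirit of Refs.~\cite{Yoshida2017,Yoshida2019}, has $Q/g=r$ but guarantees only $g\ge\sqrt{\mu_A}$. We need the same ratio with a larger success probability.

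We claim that for every state $\rho$ and every $n>1$ there is a filter with
\begin{equation}
g\ge\|\rho\|_n,\qquad Q\ge g\left(\frac{g^n}{\Tr\rho_A^n}\right)^{1/(n-1)}.
\label{filter}
\end{equation}
In particular, $Q\ge g\,e^{\Delta_n}$. Both inequalities in (\ref{filter}) are homogeneous in $\rho$, so they extend to unnormalized positive operators.

\paragraph*{Definition} Put $\alpha=\rho_A$ and restrict $A$ to the support of $\alpha$. The filter is extended by zero outside it. Let
\begin{equation}
\theta=\frac{n-1}{n},\qquad \xi=\frac{\rho^n}{\Tr\rho^n},
\end{equation}
and consider the positive map
\begin{equation}
\Lambda(X)=\alpha^{-1/2}\Tr_B\!\big(\rho^{1/2}X\rho^{1/2}\big)\alpha^{-1/2},
\end{equation}
which satisfies $\Lambda(I)=I$. Set $G=\Lambda(\xi)$. Since $\xi\le I$, we have $G\le I$. Since $\rho^{n+1}\ge c\rho$ for some $c>0$, $G$ is invertible. Define
\begin{equation}
V=G^{(\theta-1)/2}\alpha^{-1/2}\rho^{1/2}\xi^{1/2},\qquad\tau=VV^\dagger.
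\end{equation}
Then $\tau_A=G^{(\theta-1)/2}\,G\,G^{(\theta-1)/2}=G^\theta\le I$, so $\tau$ is a filter.

\paragraph*{Success probability} For a positive unital map $\Lambda$, an operator $X\ge0$, and $0<\theta<1$, the operator Jensen inequality states that $\Lambda(X)^\theta\ge\Lambda(X^\theta)$ \cite{Choi1974}. Therefore
\begin{equation}
g=\Tr\alpha G^\theta\ge\Tr\alpha\Lambda(\xi^\theta)=\Tr\rho\,\xi^\theta=(\Tr\rho^n)^{1/n}.
\end{equation}

\paragraph*{Overlap} Because $\|\xi^{1/2}\|_2=1$, the Cauchy-Schwarz inequality gives
\begin{align}
Q=\|\rho^{1/2}V\|_2^2&\ge\big|\Tr V\xi^{1/2}\rho^{1/2}\big|^2\nonumber\\
&=\big(\Tr G^{(\theta+1)/2}\alpha^{1/2}\big)^2,
\end{align}
where we used $\Tr_B(\rho^{1/2}\xi\rho^{1/2})=\alpha^{1/2}G\alpha^{1/2}$. Write $\alpha=\sum_i\lambda_i|i\rangle\langle i|$ and $s_i=\langle i|G^\theta|i\rangle$, and let
\begin{equation}
b=\frac{\theta+1}{2\theta}=\frac{2n-1}{2n-2}>1.
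\end{equation}
Convexity of $x^b$, applied to the spectral distribution of $G^\theta$ in the state $|i\rangle$, gives $\langle i|G^{(\theta+1)/2}|i\rangle\ge s_i^b$. Hence $\sqrt Q\ge\sum_i\lambda_i^{1/2}s_i^b$. H\"older's inequality with the conjugate exponents $b$ and $2n-1$ now yields
\begin{align}
g=\sum_i\lambda_is_i&=\sum_i\big(\lambda_i^{1/2}s_i^b\big)^{1/b}\big(\lambda_i^n\big)^{1/(2n-1)}\nonumber\\
&\le Q^{\frac{n-1}{2n-1}}\,(\Tr\alpha^n)^{\frac1{2n-1}}.
\end{align}
Solving for $Q$ completes the proof of Eq.~(\ref{filter}).

\section{Bounds on the negativity}

\subsection{Identical copies}

The maps $X\mapsto(\Tr X)I\pm X^T$ are completely positive, since their Choi matrices are $I\pm{\rm SWAP}\ge0$. Applying them on $B$ shows that every $\tau\ge0$ obeys
\begin{equation}
-\tau_A\le\tau^\Gamma\le\tau_A.
\label{order}
\end{equation}
For a filter, the operator $\tau_A-\tau^\Gamma$ therefore lies between $0$ and $2I$. Its expectation value in $\rho^\Gamma$ is $g-Q$, and this cannot be smaller than $-2\Neg$. Thus
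\begin{equation}
2\Neg\ge Q-g.
\label{witness}
\end{equation}
For $\Delta_n\ge0$, the filter of Eq.~(\ref{filter}) gives
\begin{equation}
2\Neg\ge g\,(e^{\Delta_n}-1)\ge\|\rho\|_n(e^{\Delta_n}-1).
\end{equation}
For $\Delta_n<0$ there is nothing to prove. This establishes Eqs.~(\ref{neg}) and (\ref{negn}).

\subsection{Different copies}

Let $\alpha=\rho_{1,A}$ and $\beta=\rho_{2,A}$, with inverses taken on the supports. Define
\begin{gather}
V_1=\alpha^{-1/2}\rho_1^{1/2},\qquad V_2=\beta^{-1/2}\rho_2^{1/2},\nonumber\\
T=\rho_1^{1/2}\rho_2^{1/2}/\sqrt O,\qquad W=\Tr_B\big(V_1TV_2^\dagger\big).
\end{gather}
Here $\|T\|_\infty\le\|T\|_2=1$ and $\Tr_BV_jV_j^\dagger\le I$. For unit vectors $x,y$ on $A$ and a basis $|k\rangle$ of $B$,
\begin{equation}
|\langle x|W|y\rangle|\le\sum_k\|V_1^\dagger|x,k\rangle\|\,\|V_2^\dagger|y,k\rangle\|\le1,
\end{equation}
so $\|W\|_\infty\le1$. Put
\begin{equation}
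X=\alpha^{1/2}W,\quad Y=W\beta^{1/2},\quad Z=\beta^{1/2}\alpha^{1/2}.
\end{equation}
Then $\|Z\|_2^2=O_A$ and $\Tr WZ=\Tr\rho_1^{1/2}T\rho_2^{1/2}=\sqrt O$.

For any unitary $U$ on $A$, the operator $UV_2V_2^\dagger U^\dagger$ is a filter. Since $g\le1$, Eq.~(\ref{witness}) gives $\|\rho_1^\Gamma\|_1\ge Q$, that is,
\begin{align}
\|\rho_1^\Gamma\|_1&\ge\|\rho_1^{1/2}UV_2\|_2^2\nonumber\\
&\ge\big|\Tr T^\dagger\rho_1^{1/2}UV_2\big|^2=\big|\Tr UX^\dagger\big|^2.
\end{align}
Maximizing over $U$, and then exchanging the copies, we obtain
\begin{equation}
\|\rho_1^\Gamma\|_1\ge\|X\|_1^2,\qquad\|\rho_2^\Gamma\|_1\ge\|Y\|_1^2.
\label{XY}
\end{equation}

We use two standard matrix inequalities, valid for all positive exponents \cite{Bhatia1997}. Weyl's inequality bounds the eigenvalues $z_i$ of a matrix $M$ by $\sum_i|z_i|^a\le\|M\|_a^a$. Applied to $M^k$ with $a=1/k$, it gives $|\Tr M|^k\le\|M^k\|_{1/k}$. H\"older's inequality reads $\|MM'\|_c\le\|M\|_a\|M'\|_{a'}$ for $1/c=1/a+1/a'$. Since
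\begin{equation}
(WZ)^3=YXZWZ,\qquad(WZ)^2=W\beta^{1/2}XZ,
\end{equation}
and $\|\beta^{1/2}\|_2=1$, they imply
\begin{equation}
O^{3/2}\le\|Y\|_1\|X\|_1\,O_A,\qquad O\le\|X\|_1\,O_A^{1/2}.
\end{equation}
Together with Eq.~(\ref{XY}) and the symmetry between the copies, these prove Eqs.~(\ref{mean}) and (\ref{each}).

\section{Bound on the entanglement of formation}

Following the witness approach of Refs.~\cite{Guhne2007,Eisert2007}, we prove a linear bound for pure states and then average it. The operator involved is that of the generalized reduction criterion, whose spectrum has been studied in connection with Schmidt numbers \cite{Yi2025}. Fix $\kappa\ge8$ and put $\ell=\log\kappa$. We will need
\begin{equation}
1+\ell+\ell^2\le\kappa,\qquad\tfrac12(\ell+1)(\ell+3)\le\kappa.
\label{numbers}
\end{equation}
At $\kappa=8$ the left-hand sides are below $7.41$ and $7.83$. For larger $\ell$, their derivatives are smaller than that of $\kappa=e^\ell$.

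\subsection{An inequality for the Schmidt weights}

We show that every probability distribution $\lambda_i>0$ with Shannon entropy $S>0$ satisfies
\begin{equation}
\sum_i\frac{\lambda_i}{S+\kappa\lambda_i}\le\frac1{1+\ell}.
\label{scalar}
\end{equation}

\paragraph*{Reduction to two points} The left-hand side is the mean of $h(x)=1/(S+\kappa e^{-x})$ over the variable $x=-\log\lambda_i\ge0$, whose mean is $S$. The function $h$ is bounded and increasing. It is strictly convex below $x_0=\log(\kappa/S)$ and concave above it.

Let $x_*$ maximize the chord slope $[h(x)-h(0)]/x$ over $x\ge S$. The maximum exists because the slope is positive and tends to zero. Differentiating the slope gives
\begin{equation}
h'(x_*)\le\frac{h(x_*)-h(0)}{x_*},
\label{slope}
\end{equation}
with equality if $x_*>S$. Strict convexity excludes $x_*\le x_0$. The tangent at $x_*$ thus lies above $h$ throughout the concave region. By Eq.~(\ref{slope}) it also lies above $h$ at $0$, and hence on all of $x\ge0$. The mean of $h$ is at most the value of this tangent at $S$. Whether $x_*=S$ or $x_*>S$, this value is
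\begin{equation}
(1-w)h(0)+wh(x_*)=\frac{1-w}{wx_*+\kappa}+\frac{w}{wx_*+y},
\label{twopoint}
\end{equation}
where $w=S/x_*\in(0,1]$ and $y=\kappa e^{-x_*}$.

\paragraph*{The two-point case} Expression (\ref{twopoint}) is at most $1/(1+\ell)$ exactly when
\begin{align}
F(w)={}&(wx_*+\kappa)(wx_*+y)\nonumber\\
&-(1+\ell)\big[wx_*+(1-w)y+w\kappa\big]
\end{align}
is nonnegative. Regard $x_*$ as fixed and write $x_*=\ell+u$, so that $y=e^{-u}$. Then
\begin{align}
F(w)&=(1-w)F(0)+wF(1)-x_*^2w(1-w),\nonumber\\
F(0)&=e^{-u}(\kappa-1-\ell)\ge\ell^2e^{-u},\nonumber\\
F(1)&=(\ell+u+\kappa)(e^{-u}-1+u)\ge0.
\end{align}
By the Cauchy-Schwarz inequality,
\begin{equation}
(1-w)F(0)+wF(1)\ge w(1-w)\big[\sqrt{F(0)}+\sqrt{F(1)}\big]^2.
\end{equation}
It therefore suffices to show $\sqrt{F(0)}+\sqrt{F(1)}\ge\ell+u$. For $u\le0$ the first term is enough.

For $u>0$, put $t=1-e^{-u/2}\in(0,1)$. We must show $F(1)\ge(u+\ell t)^2$. Expanding $u=-2\log(1-t)$ gives $u=2t+t^2+d$ with $d\ge0$, and so $e^{-u}-1+u=2t^2+d$. Using Cauchy-Schwarz once more,
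\begin{align}
(u+\ell t)^2&=\big[t(\ell+2+t)+d\big]^2\nonumber\\
&\le(2t^2+d)\big[\tfrac12(\ell+2+t)^2+d\big].
\end{align}
The last bracket is at most $\ell+u+\kappa$, because
\begin{align}
\tfrac12(\ell+2+t)^2+d-\ell-u&=\tfrac12\ell^2+\ell+2+\ell t-\tfrac12t^2\nonumber\\
&\le\tfrac12(\ell+1)(\ell+3)\le\kappa.
\end{align}
Here we used that $\ell t-t^2/2$ increases on $[0,1]$, together with Eq.~(\ref{numbers}). This proves Eq.~(\ref{scalar}).

\subsection{From pure to mixed states}

Let $\phi=|\phi\rangle\langle\phi|$ have Schmidt weights $\lambda_i$ and entanglement entropy $S$. For $S>0$, Eq.~(\ref{scalar}) says that $(1+\ell)\langle\phi|(S+\kappa\phi_A)^{-1}|\phi\rangle\le1$. This is equivalent to
\begin{equation}
(1+\ell)\phi-\kappa\phi_A\le S\,I.
\end{equation}
For $S=0$ the same inequality follows from $\phi\le\phi_A$ and $1+\ell\le\kappa$. The left-hand side is a rank-one operator minus a positive one, so it has at most one positive eigenvalue. Its trace against any operator $0\le\sigma\le I$ is therefore at most $S$. Averaging over an optimal decomposition of $\rho$ gives
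\begin{equation}
E_F(\rho)\ge(1+\log\kappa)\Tr\sigma\rho-\kappa\Tr\sigma_A\rho_A.
\end{equation}
Since $\|\rho\|_\infty\le\sqrt\mu$, we may take $\sigma=\rho/\sqrt\mu$, with the result
\begin{equation}
E_F\ge\sqrt\mu\,\big(1+\log\kappa-\kappa/r\big).
\end{equation}
The choice $\kappa=r$ gives Eq.~(\ref{eof}), and $\kappa=8$ gives the bound stated for smaller $r$.

\section{Distillation protocol}
\label{sec:distill}

\paragraph*{Measurement on $B$} Random compression is a standard step in distillation and state merging \cite{Horodecki2007}. We use the following version. Let $M$ be an $m\times\dim B$ matrix with independent entries, each uniform on $\{\pm1,\pm i\}/\sqrt m$. Write $\Ex$ for the average over this finite set, and $H=M^\dagger M$. Since $\Ex H=I$, these matrices, divided by the square root of their number, are the Kraus operators of a measurement. The diagonal entries of $H$ equal one, and direct averaging gives
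\begin{equation}
\Ex\,H_{jk}H_{j'k'}=\delta_{jk}\delta_{j'k'}+\frac{1-\delta_{jk}}m\,\delta_{jk'}\delta_{kj'}.
\end{equation}

Let $\rho^M=M\rho M^\dagger$. Its nonzero spectrum is that of $\rho^{1/2}H\rho^{1/2}$, so convexity of the norm gives
\begin{equation}
\Ex\|\rho^M\|_2\ge\|\rho\|_2=\sqrt\mu.
\label{first}
\end{equation}
In terms of the blocks $\rho_{jk}={}_B\langle j|\rho|k\rangle_B$, its marginal is $\rho_A^M=\sum_{jk}\rho_{jk}H_{kj}$. Hence
\begin{equation}
\Ex\Tr(\rho^M_A)^2=\mu_A+\frac1m\sum_{j\ne k}\|\rho_{jk}\|_2^2\le\mu_A+\frac\mu m.
\label{second}
\end{equation}

\paragraph*{Operation on $A$} After learning $M$, party $A$ takes the $n=2$ filter $\tau$ for $\rho^M$ and applies
\begin{equation}
\mathcal D(X)=\big(\Tr_A[\tau X]\big)^T,
\end{equation}
which maps $A$ to an $m$-level system. This map is completely positive, since its Choi matrix is the full transpose $\tau^T\ge0$. It does not increase the trace, since $\Tr\mathcal D(X)=\Tr\tau_AX$. It is therefore the successful branch of a local measurement. Checking on product operators shows that
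\begin{equation}
\Tr\big[\Phi_m(\mathcal D\otimes{\rm id})(\rho^M)\big]=\frac1m\Tr\tau\rho^M.
\end{equation}

Let $g_M$ and $Q_M$ be the values of $g$ and $Q$ for $\rho^M$. The complete protocol has $g=\Ex g_M$ and $mgf=\Ex Q_M$. Equations~(\ref{filter}) and (\ref{first}) give $g\ge\sqrt\mu$. Equation~(\ref{filter}) also gives $g_M^3\le Q_M\Tr(\rho_A^M)^2$. Taking cube roots and applying H\"older's inequality with three factors, one of them constant, we find
\begin{equation}
g^3\le\Ex Q_M\;\Ex\Tr(\rho_A^M)^2\le mgf\,(\mu_A+\mu/m).
\end{equation}
Thus $f\ge g^2/(m\mu_A+\mu)\ge r/(r+m)$, which is Eq.~(\ref{oneshot}).

\paragraph*{Asymptotic rate} Run the protocol on many copies and keep the successes. A random $U\otimes U^*$ rotation makes each output isotropic without changing $f$ \cite{Horodecki1999}. The hashing inequality states that $E_D\ge S_1(A)-S_1(AB)$, where $S_1$ is the von Neumann entropy \cite{Devetak2005}. The isotropic state has $S_1(A)=\log m$ and $S_1(AB)\le\log2+2(1-f)\log m$. Since $1-f\le m/r$,
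\begin{equation}
E_D(\rho)\ge g\Big[\log m-\log2-\frac{2m}r\log m\Big].
\end{equation}
For $\Delta_2\ge4$, choose $m=\lceil r/(2\Delta_2)\rceil\le r$. The bracket is then at least
\begin{equation}
\Delta_2-\log(4\Delta_2)-1-2\Delta_2e^{-\Delta_2}\ge\Delta_2-\log\Delta_2-3.
\end{equation}
This proves Eq.~(\ref{ed}) whenever its right-hand side is positive, since that side is negative for $1\le\Delta_2<4$.

\section{Optimality and comparison}

\paragraph*{Prescribed purities} Fix $0<\mu\le1$ and $r>1$. In Eq.~(\ref{family}), replace $\Phi_D$ by a pure state with Schmidt weights $\lambda_i$ and $x=\sum_i\lambda_i^2$. The purities take the prescribed values if
\begin{equation}
q^2+\frac{(1-q)^2}{K^2}=\mu,\qquad q^2x+\frac{(1-q)^2}{K}=\frac\mu r.
\end{equation}
For large $K$ these equations have a solution, with $q\to\sqrt\mu$ and $x\to1/r$. Realize $x$ with $\lfloor1/x\rfloor$ equal weights and at most one smaller weight. This choice is continuous in $x$, and its limit has $\lceil r\rceil$ nonzero weights. We have $2\Neg=q[(\sum_i\sqrt{\lambda_i})^2-1]$ and $E_F\le-q\sum_i\lambda_i\log\lambda_i$. The infima at fixed $\mu$ and $r$ therefore satisfy
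\begin{gather}
\inf2\Neg\le\sqrt\mu\,(\lceil r\rceil-1),\nonumber\\
\inf E_D\le\inf E_F\le\sqrt\mu\,\log\lceil r\rceil.
\end{gather}
These give the optimality statements for Eqs.~(\ref{neg}), (\ref{eof}) and (\ref{ed}). For general $n>1$, the states (\ref{family}) have $\|\rho\|_n\to q$ and $e^{\Delta_n}\to D$, so they saturate Eq.~(\ref{negn}).

\paragraph*{Single-copy distillation} The state (\ref{family}) has Schmidt number at most $D$. Postselected LOCC cannot increase this number, and a state of Schmidt number $D$ has fidelity at most $D/m$ with $\Phi_m$ \cite{Terhal2000}. Hence $f\le D/m$. The separable component yields fidelity at most $1/m$, and the entangled component has weight $q$. Hence $gf\le q+g/m$.

\paragraph*{Different copies} Take $\rho_1$ from Eq.~(\ref{family}) and $\rho_2=\Phi_D$. Then $O=q$, $O_A=q/D$, and $\|\rho_1^\Gamma\|_1=1-q+qD$. For $0<q<1$ and large $D$, Eq.~(\ref{each}) would fail with any exponent of $O$ below $2$. Taking $\rho_2=\rho_1$ with $K\to\infty$ shows the same for the exponent $3/2$ in Eq.~(\ref{mean}).

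\paragraph*{The fourth moment} Put $X=\rho^\Gamma$ and $\alpha=\rho_A$. By Eq.~(\ref{order}), $\alpha\pm X\ge0$, so
\begin{equation}
\Tr(X\alpha X\alpha)-p_4=\Tr\big[X(\alpha-X)X(\alpha+X)\big]\ge0.
\end{equation}
In the eigenbasis of $\alpha$, positivity of $\rho$ gives $\|\langle i|\rho|j\rangle\|_2^2\le\lambda_i\lambda_j$. Therefore
\begin{equation}
p_4\le\sum_{ij}\lambda_i\lambda_j\|\langle i|\rho|j\rangle\|_2^2\le\mu_A^2.
\end{equation}
Combined with Ref.~\cite{Tarabunga2025}, this gives a second proof of Eq.~(\ref{logneg}). On the states (\ref{family}), $p_4\to q^4/D^2$. The four-copy bound then tends to $\log(qD)$, whereas Eq.~(\ref{neg}) tends to the exact value $\log(1-q+qD)$.

\paragraph*{Earlier purity bounds} For $\mu<1$, any positive value of $\mu-\mu_A$ is reproduced by a pure state of Schmidt rank at most $\lceil1/(1-\mu)\rceil$. A bound on $E_F$ or $E_N$ that uses only this difference thus cannot exceed $\log\lceil1/(1-\mu)\rceil$.

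The coherent-information bound of Refs.~\cite{Smith2017,Zhang2024} subtracts the largest global von Neumann entropy compatible with $\mu$. For $\dim A=\dim B=d\ge2$ and $\mu\le1/4$, consider the spectrum of purity $\mu$ with one large eigenvalue and all others equal. The large eigenvalue is at most $1/2$, so the entropy is at least $\log2+\frac12\log(d^2-1)>\log d$. The resulting bound is negative.

\end{document}
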